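# A Robin Hood law for the analogue Unruh effect in a 2+1 thermal bath: every orbit, every gap, one crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector moving through a bath at temperature $T$ registers an effective temperature $T_{\rm DB}$, defined by its excitation and de-excitation rates. For circular motion in a massless $2+1$ bath, with the gap defined in laboratory time, Bunney and Louko found heating in a cold bath and, in certain limits, cooling in a hot one. We prove that this pattern holds for every gap and every moving subsonic trajectory with periodic velocity. The ratio $T_{\rm DB}/T$ decreases strictly with $T$ and crosses unity exactly once, at a temperature that we bound explicitly. It always exceeds the inverse of the mean Lorentz factor. For circular motion, we show that a previously reported region of high temperature heating is absent, and we find the large gap asymptotics, which had been left open. If the gap is instead defined in proper time, cooling never occurs in $2+1$ dimensions.

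## 1. Introduction

A detector with constant proper acceleration $a$ in the Minkowski vacuum thermalises at temperature $a/(2\pi)$ [1]. Bounded orbits are better suited to a laboratory, and there are proposals to observe a circular version of the effect in condensates and helium films [2,3]. The response is then described by a gap-dependent detailed balance temperature $T_{\rm DB}$ [4], which competes with the temperature $T$ of the medium.

Bunney and Louko [5] studied this competition for a circular orbit of speed $v$ and angular velocity $\Omega$ in $2+1$ dimensions. They likened the outcome to Robin Hood: the motion heats the detector in a cold bath and cools it in a hot one. They derived high temperature cooling in two limits, namely $v\to1$ at fixed gap $E$, and $v\to0$ with $E\ge\Omega$. Their numerics suggested cooling at all speeds for $E\ge\Omega$, and a region of high temperature heating for $E<\Omega$. Intermediate temperatures were treated numerically, and the large gap limit was left open.

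Limiting regimes of circular motion have also been analysed in a $3+1$ bath [6–8] and in a $2+1$ cavity [9]. In particular, Parry et al. [8] found high temperature cooling in $3+1$ dimensions, with the same effective temperature as for inertial motion [10]. Detectors on oscillating worldlines were studied in [11,12]. We know of no result that controls heating and cooling at all temperatures, even for circular motion.

This paper provides such a result, in the model of [5] and for any periodic velocity. Circular, elliptical, oscillating, drifting and inertial motions are all included. The main tool is an inequality for the spectrum of the detector's phase, viewed as a function of a null coordinate.

Section 2 writes the response as a spectral average. Section 3 states and proves the main theorem. Section 4 specialises to circular motion, Section 5 treats proper time and other dimensions, and Section 6 concludes. Technical proofs are in three appendices.

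We set $\hbar=k_B=1$, and the speed of light or sound is also unity. An overline denotes a time average over one period, and an asterisk denotes complex conjugation.

## 2. Field and detector preliminaries

### 2.1. Field and detector

A massless scalar field $\phi$ in $2+1$ dimensions is in a thermal state at temperature $T$. A two-level detector follows the worldline $\mathsf x(t)=(t,\boldsymbol x(t))$ in the rest frame of the bath. We assume throughout that $\boldsymbol v=\dot{\boldsymbol x}$ is smooth, has period $P=2\pi/\Omega$, satisfies $|\boldsymbol v|<1$, and is not identically zero. We write $\gamma=(1-|\boldsymbol v|^2)^{-1/2}$.

As in [5], the gap $E>0$ refers to the time $t$, and the detector couples linearly to $\dot\phi(t):=\frac{d}{dt}\phi(\mathsf x(t))$. In first order perturbation theory, the long time excitation and de-excitation rates are proportional to

$$
\mathcal F(\pm E)=\lim_{\lambda\to\infty}\frac1\lambda\iint dt\,dt'\,\chi(t/\lambda)\chi(t'/\lambda)\,e^{\mp iE(t-t')}\,\mathcal W(t,t'). \tag{2.1}
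$$

Here $\mathcal W(t,t')$ is the thermal expectation value of $\dot\phi(t)\dot\phi(t')$, and the switching function $\chi\in C_0^\infty(\mathbb R)$ is real with $\int\chi^2=1$.

### 2.2. Response function as a spectral average

For a unit vector $\boldsymbol n$, parametrise the worldline by $u=t-\boldsymbol n\cdot\boldsymbol x(t)$, and set

$$
\rho=\frac{dt}{du}=\frac1{1-\boldsymbol n\cdot\boldsymbol v}>\frac12,\qquad \kappa=1-\boldsymbol n\cdot\overline{\boldsymbol v}. \tag{2.2}
$$

Since $t(u+\kappa P)=t(u)+P$, the detector's phase factor has the expansion

$$
f(u):=e^{iEt(u)}=\sum_{m\in\mathbb Z}a_m e^{i\omega_m u},\qquad \omega_m=\frac{E-m\Omega}{\kappa}. \tag{2.3}
$$

All these quantities depend continuously on $\boldsymbol n$. With $\int d\boldsymbol n$ denoting the normalised average over directions, define

$$
\langle g\rangle=\int d\boldsymbol n\,\kappa\sum_m|a_m|^2g(\omega_m),\qquad
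\mathsf M[X]=\int d\boldsymbol n\,\frac1P\int_0^{\kappa P}du\,X=\int d\boldsymbol n\;\overline{(1-\boldsymbol n\cdot\boldsymbol v)X}. \tag{2.4}
$$

Both are averages with respect to probability measures. On functions of period $\kappa P$, $\mathsf M$ is invariant under shifts in $u$. Parseval's identity gives

$$
\langle e^{i\omega s}\rangle=\mathsf M[f^*(u)f(u+s)]. \tag{2.5}
$$

We show in Appendix A that

$$
\mathcal F(\pm E)=\frac12\left\langle\frac{\omega^2}{|e^{\pm\omega/T}-1|}\right\rangle . \tag{2.6}
$$

The measure in (2.6) does not depend on $T$.

Differentiating (2.5) at $s=0$ gives the sum rules

$$
\langle\omega\rangle=E\,\mathsf M[\rho]=E,\qquad \langle\omega^2\rangle=E^2\,\mathsf M[\rho^2]=\overline\gamma E^2. \tag{2.7}
$$

The first is a form of the Fourier formula for a winding number [13]. In terms of $\nu=\omega/E-1$, we have $\langle\nu\rangle=0$, $\langle\nu^2\rangle=\overline\gamma-1>0$, and

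$$
\langle\nu^4\rangle=\mathsf M\big[(\rho-1)^4+E^{-2}(d\rho/du)^2\big].
$$

The energy scale $\Lambda=E\sqrt{1+\langle\nu^4\rangle/\langle\nu^2\rangle}$ is therefore determined by the kinematics:

$$
\Lambda^2=E^2+\frac1{\overline\gamma-1}\int d\boldsymbol n\;\overline{\left[\frac{E^2(\boldsymbol n\cdot\boldsymbol v)^4}{(1-\boldsymbol n\cdot\boldsymbol v)^3}+\frac{(\boldsymbol n\cdot\dot{\boldsymbol v})^2}{(1-\boldsymbol n\cdot\boldsymbol v)^5}\right]}. \tag{2.8}
$$

### 2.3. Detailed balance temperature

Define $T_{\rm DB}$ by $\mathcal F(-E)/\mathcal F(E)=e^{E/T_{\rm DB}}$. Adding and subtracting the two rates in (2.6) gives

$$
\coth\frac{E}{2T_{\rm DB}}=\frac SB,\qquad S=\Big\langle\omega^2\coth\frac{|\omega|}{2T}\Big\rangle,\qquad B=\langle\omega|\omega|\rangle. \tag{2.9}
$$

Heating means $T_{\rm DB}>T$, and cooling means $T_{\rm DB}<T$.

## 3. Heating and cooling at all ambient temperatures

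**Theorem.** *For every trajectory of Section 2.1 and every $E>0$, $T_{\rm DB}$ is positive and finite at all $T>0$, and the following hold.*

*(i) $T_{\rm DB}$ increases and $T_{\rm DB}/T$ decreases with $T$. More precisely, $0<d\ln T_{\rm DB}/d\ln T<1$.*

*(ii) As $T\to\infty$, $T_{\rm DB}/T$ tends to a limit $Q$ that satisfies*

$$
\frac1{\overline\gamma}\le Q\le1-\frac{2E}{5\Lambda}\Big(1-\frac1{\overline\gamma}\Big)<1. \tag{3.1}
$$

*(iii) There is a unique $T_c>0$ such that the detector is heated for $T<T_c$ and cooled for $T>T_c$. It satisfies $T_c<\frac{25}{8}\Lambda$.*

The proof occupies the rest of this section.

### 3.1. High ambient temperature

Let $\psi(\nu)=\nu(|1+\nu|-1)$. Since $\langle\nu\rangle=0$,

$$
B-E\langle|\omega|\rangle=E^2\langle\psi\rangle. \tag{3.2}
$$

The sign of $\langle\psi\rangle$ is not evident, because $\psi(\nu)\sim-\nu^2$ as $\nu\to-\infty$, and acceleration does populate negative frequencies. The key estimate, proved in Appendix B, is

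$$
\langle\psi\rangle\ \ge\ \tfrac25\,\big\langle\min(\nu^2,|\nu|)\big\rangle. \tag{3.3}
$$

Two applications of the Cauchy–Schwarz inequality give

$$
\langle\nu^2\rangle^2\le\langle\min(\nu^2,|\nu|)\rangle\,\langle\nu^2\max(1,|\nu|)\rangle
\le\langle\min(\nu^2,|\nu|)\rangle\,\langle\nu^2\rangle^{1/2}\langle\nu^2+\nu^4\rangle^{1/2}.
$$

Hence

$$
\langle\psi\rangle\ge\frac{2E}{5\Lambda}(\overline\gamma-1)>0. \tag{3.4}
$$

It follows that $S>B>0$, so $T_{\rm DB}$ is positive and finite.

Since $\coth y\le1+1/y$ for $y>0$, dominated convergence gives $S/T\to2\langle|\omega|\rangle$ as $T\to\infty$. Thus

$$
Q=\frac{E\langle|\omega|\rangle}{B}=1-\frac{E^2\langle\psi\rangle}{B}. \tag{3.5}
$$

The bounds (3.1) now follow from $\langle|\omega|\rangle\ge E$, $B\le\overline\gamma E^2$ and (3.4). This proves (ii).

### 3.2. Low ambient temperature

We claim that the measure in $\langle\cdot\rangle$ gives positive weight to $(-\infty,E)\setminus\{0\}$.

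Suppose it does not. By continuity in $\boldsymbol n$, every $f$ then has frequencies only in $\{0\}\cup[E,\infty)$. Let $a=a(\boldsymbol n)$ be its zero frequency coefficient. As $f$ is unimodular and nonconstant, $|a|<1$. The function

$$
g=\frac{f-a}{1-a^*f}=(f-a)\sum_{j\ge0}(a^*f)^j
$$

is unimodular, and all its frequencies lie in $[E,\infty)$.

Over one period, the phase of $g$ advances by the same amount as that of $f$. Its mean frequency is therefore $E/\kappa$, which forces $\kappa\le1$ for every $\boldsymbol n$. Since $\kappa(\boldsymbol n)+\kappa(-\boldsymbol n)=2$, we get $\kappa=1$, and hence $g\propto e^{iEu}$. Differentiating the phase of $g$ with respect to $t$ gives

$$
1-\boldsymbol n\cdot\boldsymbol v=\frac{1-|a|^2}{|1-a^*e^{iEt}|^2}=1+2\,\mathrm{Re}\sum_{j\ge1}(a^*)^je^{ijEt}.
$$

As $\boldsymbol n\cdot\boldsymbol v$ is odd in $\boldsymbol n$, we have $a(-\boldsymbol n)^j=-a(\boldsymbol n)^j$ for $j=1,2$. Thus $a=0$ and $\boldsymbol v\equiv0$. This contradiction proves the claim.

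Now define a probability measure $\mu$ and a number $r$ by

$$
\int h\,d\mu=\frac{\langle\omega^2h\rangle}{\langle\omega^2\rangle},\qquad r=\frac{\langle\omega^2\rangle}{B}\ge1 .
$$

Then (2.9) reads

$$
C:=\coth\frac E{2T_{\rm DB}}=r\int c\,d\mu,\qquad c=\coth\frac{|\omega|}{2T}. \tag{3.6}
$$

If negative frequencies carry weight, then $r>1$, and $T_{\rm DB}$ has a positive limit as $T\to0$.

Otherwise $r=1$, and the claim gives $\mu((0,\omega_1])>0$ for some $\omega_1<E$. Then

$$
\frac1{e^{E/T_{\rm DB}}-1}\ge\frac{\mu((0,\omega_1])}{e^{\omega_1/T}-1},
$$

so $\liminf_{T\to0}T_{\rm DB}/T\ge E/\omega_1>1$. In both cases the detector is heated at small $T$.

### 3.3. Intermediate ambient temperatures

Define $\Psi$ on $(1,\infty)$ by $\Psi(\coth y)=y/\sinh^2y$. Then $T\partial_Tc=\Psi(c)$, and at $c=\coth y$,

$$
\Psi''(c)=2y-\sinh2y<0,\qquad \frac{\Psi(c)}c=\frac{2y}{\sinh2y}.
$$

So $\Psi$ is strictly concave, and $\Psi(c)/c$ is strictly increasing in $c$ and less than one. The last bound justifies differentiating (3.6) under the integral. Jensen's inequality then gives

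$$
0<\Psi(C)\,\frac{d\ln T_{\rm DB}}{d\ln T}=r\int\Psi(c)\,d\mu\ \le\ r\,\Psi(C/r)\ \le\ \Psi(C). \tag{3.7}
$$

Equality in both of the last two steps requires that $r=1$ and that $|\omega|$ be $\mu$-almost surely constant. The ratio $T_{\rm DB}/T$ would then be independent of $T$, contrary to Sections 3.1 and 3.2. This proves (i), together with the existence and uniqueness of $T_c$.

### 3.4. Bound on the crossover temperature

Let $\ell(y)=\coth y-1/y$ be the Langevin function. By (2.9) and (3.2), cooling occurs exactly when

$$
S-B\coth\frac E{2T}=-2TE\langle\psi\rangle+\langle G\rangle<0,\qquad
G(\omega)=\omega|\omega|\Big[\ell\Big(\frac\omega{2T}\Big)-\ell\Big(\frac E{2T}\Big)\Big].
$$

The function $G$ is $C^1$ and vanishes at $\omega=E$. For $\omega\ne0$ and $y=|\omega|/(2T)$,

$$
G''=2\ell(y)+4y\ell'(y)+y^2\ell''(y)-2\,\mathrm{sgn}(\omega)\,\ell\big(E/(2T)\big).
$$

For $y>0$, $\ell$ is concave and $0<\ell<1$, with $\ell(0)=0$. Hence $y\ell'\le\ell$. Also $\ell+y\ell'=(y\coth y)'<1$. It follows that $G''\le3(\ell+y\ell')+2<5$.

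Taylor's theorem about $\omega=E$ and (2.7) now give $\langle G\rangle<\frac52E^2(\overline\gamma-1)$. Therefore

$$
T_c<\frac{5E(\overline\gamma-1)}{4\langle\psi\rangle}. \tag{3.8}
$$

Inserting (3.4) completes the proof of the theorem. ∎

## 4. Circular motion

Let $\boldsymbol x=R(\cos\Omega t,\sin\Omega t)$, $v=R\Omega$ and $k=E/\Omega$. Computing the Fourier coefficients of $df/du$ as integrals over $t$ gives $\omega_m^2|a_m|^2=E^2J_m^2((k-m)v)$. Thus

$$
\mathcal F(E)=\frac{E^2}2\sum_{m\ne k}\frac{J_m^2((k-m)v)}{|e^{(k-m)\Omega/T}-1|}, \tag{4.1}
$$

in agreement with equation (2.12) of [5].

### 4.1. High ambient temperature

By (3.5), $Q=A/D$, where

$$
A=k\sum_{m\ne k}\frac{J_m^2((k-m)v)}{|k-m|},\qquad D=\sum_m\mathrm{sgn}(k-m)\,J_m^2((k-m)v). \tag{4.2}
$$

The function $\mathcal Q$ in equations (3.3)–(3.4) of [5] equals $Q/k$, so a factor $k$ is missing there. One can see this from equation (3.6) of [5]: it gives $\mathcal Q\to1/k$ as $v\to0$, whereas a detector at rest must read $T$.

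The high temperature heating region in figure 2 of [5] is due to this factor, since the theorem gives $Q<1$ for all $k$ and $v$. The inequality suggested by the numerics in [5], $\mathcal Q<1$ for $k\ge1$, follows as a special case.

Let $p_j$ be the density of a sum of $2j$ independent variables uniform on $[-\frac12,\frac12]$. Set $I_j(k)=\int_{-k}^kp_j$ and $c_j=4^{-j}\binom{2j}j$. We show in Appendix C that, for $0<v<1$,

$$
A=1+\sum_{j\ge1}c_jv^{2j}\,\frac{k\,p_j(k)}j,\qquad D=1+\sum_{j\ge1}c_jv^{2j}I_j(k). \tag{4.3}
$$

Since $\sum_{j\ge1}c_jv^{2j}=\gamma-1$, dominated convergence gives $Q\to1$ as $k\to0$ and $Q\to1/\gamma$ as $k\to\infty$. Neither endpoint of the range $1/\gamma\le Q<1$ can therefore be improved.

The series also give a simple bound on $T_c$. As $p_j$ is even and nonincreasing on $[0,\infty)$, we have $2kp_j(k)\le I_j(k)$. Hence

$$
\langle\psi\rangle=D-A\ge\tfrac12(D-1).
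$$

By Khinchine's representation, such a density is a mixture of uniform densities on intervals $[-V,V]$. The mean of $V^2$ is three times the variance, which gives $j/2$. Using $\min(1,k/V)\ge k/\sqrt{k^2+V^2}$ and Jensen's inequality, we get $I_j(k)\ge k/\sqrt{k^2+j/2}$.

Under the weights $c_jv^{2j}/(\gamma-1)$, the mean of $j$ is $\gamma(\gamma+1)/2$. A second use of Jensen's inequality gives

$$
D-1\ge\frac{(\gamma-1)k}{\sqrt{k^2+\gamma(\gamma+1)/4}}.
$$

Then (3.8) yields

$$
T_c<\frac52\sqrt{E^2+\tfrac14\gamma(\gamma+1)\Omega^2}. \tag{4.4}
$$

Any circular orbit cools the detector once $T$ reaches the right-hand side of (4.4).

### 4.2. Large gap

Fix $v$, $\Omega$ and $T$. Let $\alpha_-$ and $\alpha_+$ be the unique positive zeros of

$$
N_-(\alpha)=v\sinh\alpha-\alpha,\qquad N_+(\alpha)=v\sinh\alpha+\alpha-\frac{\Omega}{2T}.
$$

We show in Appendix C that, as $k\to\infty$,

$$
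\mathcal F(E)=\frac{E^2}2\sum_\pm\frac{e^{-2k\alpha_\pm}\,(1+o(1))}{\sqrt{4\pi k\,v\sinh\alpha_\pm\,(v\cosh\alpha_\pm\pm1)}}. \tag{4.5}
$$

Since $\mathcal F(-E)-\mathcal F(E)=E^2D/2$ and $D\to\gamma$, it follows that

$$
T_{\rm DB}\to\frac{\Omega}{2\min(\alpha_-,\alpha_+)}. \tag{4.6}
$$

For $T\le\Omega/(4\alpha_-)$ this is the vacuum value, whose exponent $\alpha_-$ appears in [4]. At higher $T$ the bath takes over. A transition of this kind is known in $3+1$ dimensions [6,7].

The limit (4.6) always exceeds $T$, because $2\alpha_+<\Omega/T$. Hence $T_c\to\infty$ as $E\to\infty$, and no bound on $T_c$ can be uniform in the gap.

## 5. Role of the clock and the dimension

### 5.1. Proper time

Suppose that the gap and the derivative coupling both refer to the proper time $\tau$. We show that $T_{\rm DB}>T$ for every trajectory of Section 2.1, every gap and every $T$.

Appendix A applies with $f=e^{iE\tau(u)}$. As $d\tau/du=\rho/\gamma$, the sum rules become

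$$
\langle\omega\rangle=E\,\overline{\gamma^{-1}},\qquad \langle\omega^2\rangle=E^2\,\overline{\gamma^{-1}}=E\langle\omega\rangle .
$$

With $\Delta_s=E[\tau(u+s)-\tau(u)]>0$, equation (2.5) gives

$$
B=\frac4\pi\int_0^\infty\langle s\omega-\sin s\omega\rangle\frac{ds}{s^3}=\frac4\pi\int_0^\infty\mathsf M[\Delta_s-\sin\Delta_s]\frac{ds}{s^3}>0,
$$

so $T_{\rm DB}$ is positive and finite.

Next, $\int|\omega|^{-1}d\mu=\langle|\omega|\rangle/\langle\omega^2\rangle\ge1/E$. The function $z\mapsto\coth(1/(2Tz))$ is increasing and strictly convex. By Jensen's inequality,

$$
S\ge\langle\omega^2\rangle\coth\frac E{2T}\ge B\coth\frac E{2T}.
$$

Equality would confine the spectrum to $\{0,E\}$. Each $f$, being unimodular and nonconstant, would then be proportional to $e^{iEu}$. This means $\rho=\gamma$ for all $\boldsymbol n$, which forces $\boldsymbol v\equiv0$. Hence $T_{\rm DB}>T$.

### 5.2. Other dimensions

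Return to laboratory time. In $d=1$ or $3$ spatial dimensions, Appendix A gives $\mathcal F(\pm E)\propto\langle|\omega|^d/|e^{\pm\omega/T}-1|\rangle$, with $\boldsymbol n$ averaged over $S^{d-1}$.

For $d=1$, we have $\coth(E/2T_{\rm DB})=\langle\omega\coth(\omega/2T)\rangle/E$. The averaged function is strictly convex, and $\omega$ has mean $E$ and positive variance. The detector is therefore heated at every $T$.

For $d=3$, equation (2.5) gives $\langle\omega^3\rangle=E^3\mathsf M[\rho^3]>0$, and

$$
Q=\frac{E\langle\omega^2\rangle}{\langle\omega^3\rangle}=\frac{\mathsf M[\rho^2]}{\mathsf M[\rho^3]}=\frac{\overline{|\boldsymbol v|^{-1}\operatorname{artanh}|\boldsymbol v|}}{\overline{\gamma^2}}<1 .
$$

At constant speed, $\gamma Q$ is the known proper time result [8,10]. Sections 3.2 and 3.3 apply with $\mu$ weighted by $|\omega|^3$ and $r=\langle|\omega|^3\rangle/\langle\omega^3\rangle$. Strict monotonicity and the unique crossover thus also hold in $3+1$ dimensions.

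## 6. Conclusions

In a massless $2+1$ bath, any periodic subsonic velocity heats a laboratory time detector below one ambient temperature and cools it above that temperature. The cooling is limited by $T_{\rm DB}>T/\overline\gamma$, and it disappears when the gap is defined in proper time. For circular orbits, (4.4) guarantees cooling at an explicit finite temperature, including for gaps below $\Omega$.

These results hold in first order perturbation theory and in the long time limit. The numerical constants in (3.1), (3.3) and (4.4) have not been optimised. We have not proved cooling for dispersive or confined fields.

## Appendix A. Response function

The field modes are $e^{-i\omega u}/(2\pi\sqrt{2\omega})$, with momentum $\omega\boldsymbol n$. Along the worldline, $dt\,\frac d{dt}e^{-i\omega u}=-i\omega e^{-i\omega u}du$.

Insert the thermal mode expansion of $\mathcal W$, equation (A.2) of [5], into (2.1). Label absorption by $\omega>0$ and emission by $\omega<0$. At finite $\lambda$, the expression for $\mathcal F(E)$ becomes

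$$
\frac12\int_{\mathbb R}\frac{\omega^2\,d\sigma_\lambda}{|e^{\omega/T}-1|},\qquad
d\sigma_\lambda=\frac{d\omega}{2\pi\lambda}\int d\boldsymbol n\,\Big|\int du\,H_\lambda(u)e^{-i\omega u}\Big|^2,
$$

where $H_\lambda=\chi(t(u)/\lambda)f(u)$. The Fourier transform of $\sigma_\lambda$ is

$$
\int e^{i\omega s}d\sigma_\lambda=\frac1\lambda\int d\boldsymbol n\int du\,H_\lambda^*(u)H_\lambda(u+s)\ \longrightarrow\ \mathsf M[f^*(u)f(u+s)].
$$

The limit holds because the shift by $s$ changes the switching factor by $O(1/\lambda)$, and because $\lambda^{-1}\int\chi^2(t/\lambda)X(t)\,dt\to\overline X$ for continuous periodic $X$.

By (2.5) and Lévy's continuity theorem, $\sigma_\lambda$ converges weakly to the measure in $\langle\cdot\rangle$. Its fourth moment, $\lambda^{-1}\int d\boldsymbol n\,\|H_\lambda''\|_2^2$, stays bounded. The integrals of all continuous functions of at most cubic growth therefore converge.

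This proves (2.6) for the upper sign. Reversing the sign of $E$ conjugates $f$ and reflects $\omega$, which gives the lower sign. In $d$ spatial dimensions, the density of states supplies an extra factor proportional to $|\omega|^{d-2}$.

## Appendix B. Spectral inequality

We prove (3.3) by constructing a minorant of $\psi$ whose average is nonnegative. Testing the autocorrelation of a monotone phase against a kernel is a device familiar from Hall's work on circle homeomorphisms [14].

*Step 1: a family of nonnegative averages.* For $s>0$, let

$$
\delta_s=E\,[t(u+s/E)-t(u)]-s,\qquad h_s(y)=y-\sin y+\frac s5(1-\cos y).
$$

By (2.2), $\delta_s\ge-s/2$. By (2.5) and (2.7),

$$
\mathsf M[e^{i\delta_s}]=\langle e^{is\nu}\rangle,\qquad \mathsf M[\delta_s]=0=\langle s\nu\rangle .
$$

Hence $\langle h_s(s\nu)\rangle=\mathsf M[h_s(\delta_s)]$.

Set $L=4/\pi$ and take $s\le L$. Clearly $h_s(y)\ge0$ for $y\ge0$. For $y=-z$ with $0<z\le s/2$, we have $z^2<2$, so

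$$
z-\sin z\le\frac{z^3}6\le\frac{sz^2}{12}\le\frac{sz^2}{10}\Big(1-\frac{z^2}{12}\Big)\le\frac s5(1-\cos z).
$$

Thus $h_s(\delta_s)\ge0$. The function

$$
\tilde\psi(\nu)=L\int_0^Lh_s(s\nu)\,\frac{ds}{s^3}
$$

therefore satisfies $\langle\tilde\psi\rangle\ge0$. Fubini's theorem applies because the integrand is bounded by $|\nu|^3/6+\nu^2/10$.

*Step 2: comparison with $\psi$.* Let the subscripts e and o denote even and odd parts, and take $\nu\ge0$. Then

$$
\psi_{\rm e}=\min(\nu^2,\nu),\qquad \psi_{\rm o}=\max(0,\nu^2-\nu),
$$

$$
\tilde\psi_{\rm e}=\frac{L\nu}5\int_0^{L\nu}\frac{1-\cos y}{y^2}\,dy,\qquad
\tilde\psi_{\rm o}=L\nu^2\int_0^{L\nu}\frac{y-\sin y}{y^3}\,dy .
$$

The two integrands are nonnegative and bounded by $1/2$ and $1/6$ respectively. Their integrals over $(0,\infty)$ are $\pi/2$ and $\pi/4$. As $L^2<5/3$, we obtain $\tilde\psi_{\rm e}\le\min(\nu^2/6,\,2\nu/5)$.

For $\nu\le1$, we have $|\tilde\psi_{\rm o}-\psi_{\rm o}|\le L^2\nu^3/6\le5\nu^2/18$. For $\nu\ge1$,

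$$
|\tilde\psi_{\rm o}-\psi_{\rm o}|=L\nu^2\left|\int_{L\nu}^\infty\frac{\sin y}{y^3}\,dy\right|\le\frac1{2L}<\frac25 .
$$

Consequently,

$$
\tilde\psi_{\rm e}+|\tilde\psi_{\rm o}-\psi_{\rm o}|\le
\begin{cases}
\frac49\nu^2, & 0\le\nu\le1,\\[2pt]
\frac25+\frac16\nu^2, & 1\le\nu\le2,\\[2pt]
\frac25+\frac25\nu, & \nu\ge2 .
\end{cases}
$$

Each bound is at most $\frac35\psi_{\rm e}$. In the middle range it suffices to check the endpoints, by convexity.

Hence $\psi\ge\tilde\psi+\frac25\min(\nu^2,|\nu|)$ on all of $\mathbb R$. Averaging gives (3.3). ∎

## Appendix C. Bessel function sums

*Proof of (4.3).* The product series [15, §10.8] reads

$$
J_m^2(x)=\sum_{j\ge|m|}c_j\frac{(-1)^{j-m}x^{2j}}{(j-m)!\,(j+m)!}.
$$

Insert this into (4.2). For small $v$ the double sums converge absolutely, since $4^j(k+j)^{2j}/(2j)!$ grows at most exponentially in $j$. The $j=0$ terms equal one.

For $j\ge1$, use the central difference formula

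$$
\sum_{m=-j}^j(-1)^{j-m}\binom{2j}{j-m}F(k-m)=\int F^{(2j)}(k-z)\,p_j(z)\,dz .
$$

For $A$, take $F=|x|^{2j-1}$, so that $F^{(2j)}=2(2j-1)!\,\delta$. For $D$, take $F=x^{2j-1}|x|$, so that $F^{(2j)}=(2j)!\,\mathrm{sgn}$. This gives (4.3) for small $v$.

The series in (4.3) have bounded coefficients. The sums in (4.2) converge locally uniformly in a complex neighbourhood of $(0,1)$, by Kapteyn's inequality [15, §10.14]. Analytic continuation extends (4.3) to $0<v<1$. ∎

*Proof of (4.5).* Put $b=\Omega/T$. In (4.1), use the lower sign for $m>k$ and the upper sign for $kv/(1+v)<m<k$. Define $\alpha>0$ by $|k-m|v=m\,\mathrm{sech}\,\alpha$, so that

$$
m=\frac{kv\cosh\alpha}{N_\pm'},\qquad \Big|\frac{dm}{d\alpha}\Big|=\frac{kN_\pm''}{(N_\pm')^2}.
$$

We use two standard facts [15, §§10.14, 10.19]. First, $J_m^2(m\,\mathrm{sech}\,\alpha)\le e^{-2m(\alpha-\tanh\alpha)}$. Second, Debye's formula says that the left-hand side is asymptotic to the right-hand side divided by $2\pi m\tanh\alpha$, uniformly for $\alpha$ in compact subsets of $(0,\infty)$.

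Including the factor $e^{-b(k-m)}$ on the upper branch, the summand is asymptotic to

$$
\frac{N_\pm'}{2\pi kN_\pm''}\,e^{-k\Phi_\pm},\qquad \Phi_\pm=2\alpha-\frac{2N_\pm}{N_\pm'},\qquad \Phi_\pm'=\frac{2N_\pm N_\pm''}{(N_\pm')^2}.
$$

On its branch, $\Phi_\pm$ has a unique minimum at $\alpha_\pm$, with value $2\alpha_\pm$ and second derivative $2N_\pm''/N_\pm'>0$. Each peak spans of order $\sqrt k$ terms. Laplace's method for sums therefore gives $e^{-2k\alpha_\pm}/\sqrt{4\pi kN_\pm'N_\pm''}$, with $N_\pm'$ and $N_\pm''$ evaluated at $\alpha_\pm$, as stated in (4.5).

The remaining terms are negligible:

- Away from the peaks, terms on either branch with $|k-m|\ge1$ are bounded by $e^{-k\Phi_\pm}/(1-e^{-b})$. This is exponentially smaller than the peak value, and it decays geometrically as $m\to\infty$.
- Terms with $|k-m|<1$ are $O(1/m!^2)$.
- Terms with $m\le kv/(1+v)$ sum to $O(e^{-bk/(1+v)})$, because $J_m^2\le1$. Here $b/(1+v)=\Phi_+(0)>2\alpha_+$. ∎
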